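\documentclass[12pt,fleqn]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[unicode,breaklinks=true,colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\al}{{\alpha}}
\newcommand{\Ha}{{\mathcal H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{ttt}{\bf Theorem}[section]
\newtheorem{lem}{\bf Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}

\title{ON THE MORSE--SARD THEOREM FOR POTENTIALS AND THE LAW OF THE ITERATED LOGARITHM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the exact integrability which the Morse--Sard theorem requires in the scale of potential spaces. Let $v:\R^n\to\R^m$, $m<n$, be the Bessel potential of order $n-m+1$ of an integrable function~$g$. We prove that the critical values of $v$ form a null set whenever $g$ belongs to the Orlicz class
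$$L\,\sqrt{\log L\,\log\log\log L}.$$
If the square root is replaced by any function of smaller order of growth, the assertion fails, even for $C^1$ mappings. The positive part extends to the Dubovitski\u{\i} theorem and to fractional orders.

We also construct a $C^1$-smooth subharmonic function in the plane, with locally integrable Laplacian, whose critical values have positive measure. Thus the Hessian cannot be replaced by the Laplacian in the theorem of Bourgain, Korobkov and Kristensen.

\medskip

\noindent {\bf Key words:} {\it Morse--Sard theorem, Bessel potentials, Luzin $N$-property, subharmonic functions, Riesz transforms, Hausdorff content}
\end{abstract}

\section{Introduction}\label{Introd}

By the theorem of Morse and Sard, almost no point of $\R^m$ is a critical value of a given $C^{n-m+1}$ mapping $v:\R^n\to\R^m$. Examples going back to Whitney~\cite{Wh} show that the number of derivatives cannot be lowered. So the basic question of the nonsmooth theory is how integrable these derivatives have to be.

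De~Pascale~\cite{DeP} proved the theorem for the Sobolev classes $W^k_p$ with $k=n-m+1$ and $p>n$. Bourgain, Korobkov and Kristensen \cite{BKK,BKK2} proved it for real functions in $W^n_1(\R^n)$, and even when the derivatives of order $n$ are measures (differences of convex functions in the plane were treated earlier in~\cite{PZ}). For mappings, Korobkov and Kristensen~\cite{KK} reached the exponent $p=n/k$. These results were obtained together with Luzin type $N$-properties, which were brought to a sharp form for fractional Sobolev spaces by Ferone, Korobkov and Roviello~\cite{FKR}.

Following the latter paper, we work with {\it Bessel potentials}
$$v=K_\al*g:\R^n\to\R^d,\qquad \widehat{K_\al}(\xi)=(1+4\pi^2|\xi|^2)^{-\al/2}.$$
Here $g=(1-\Delta)^{\al/2}v$ plays the role of the derivative of order $\al$. Throughout, $m$ is an integer and
\begin{equation}\label{par}
1\le m\le d,\qquad 1<\al\le n-m+1,\qquad \mu:=n-m+1-\al .
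\end{equation}
The {\it $m$-critical set} $Z_{v,m}$ consists of the points at which $v$ is differentiable and $\rank\nabla v<m$. We understand differentiability in the mean (see Section~\ref{prel}), so that $Z_{v,m}$ contains all classical $m$-critical points. The property under study is
\begin{equation}\label{MS}
\Ha^{\mu}\bigl(Z_{v,m}\cap v^{-1}(y)\bigr)=0\qquad\mbox{for $\Ha^m$-a.a. }y\in\R^d .
\end{equation}
This is the conclusion of the Dubovitski\u{\i} theorem. If $\al=n-m+1$, then $\Ha^\mu$ is the counting measure, and \eqref{MS} is the Morse--Sard property $\Ha^m(v(Z_{v,m}))=0$. The bridge theorems of Haj\l asz, Korobkov and Kristensen and of Ferone, Korobkov and Roviello contain the following statement.

\begin{ttt}[see \cite{HKK,FKR2}]\label{known}{\sl
Let \eqref{par} hold and $p>1$. If $g\in L_p$ with $\al p>n$, or if $g$ belongs to the Lorentz space $L_{p,1}$ with $\al p=n$, then $v=K_\al*g$ satisfies~\eqref{MS}.}
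\end{ttt}

These assumptions are the ones which make $v$ continuous. They leave open what the Morse--Sard property itself requires of $g$. Is $g\in L_1$ enough, as the results of \cite{BKK,BKK2} might suggest? If not, where is the borderline?

The answer involves the same function as Makarov's law of the iterated logarithm~\cite{Mak}. Put
$$\Lambda(t)=\sqrt{\log t\,\log\log\log t}\quad\mbox{for }t\ge t_0:=e^{e^e},\qquad \Lambda(t)=\Lambda(t_0)\quad\mbox{for }0\le t\le t_0 .$$

\begin{ttt}\label{main}{\sl
Let \eqref{par} hold.
\begin{itemize}
\item[(i)] If
\begin{equation}\label{LIL}
\int_{\R^n}|g|\,\Lambda(|g|)\,dx<\infty,
\end{equation}
then $v=K_\al*g$ satisfies \eqref{MS}. In particular, $\Ha^m(v(Z_{v,m}))=0$ when $\al=n-m+1$.

\item[(ii)] Let $\al$ be an integer, for instance $\al=n-m+1$. Let $\Lambda_0\ge1$ be a nondecreasing function with $\Lambda_0(t)=o(\Lambda(t))$ as $t\to\infty$. Then there is a compactly supported $C^1$ mapping $v=K_\al*g$ with $\int|g|\,\Lambda_0(|g|)\,dx<\infty$ for which \eqref{MS} fails.
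\end{itemize}}
\end{ttt}

\begin{rem}\label{rem1}
In the Zygmund scale, the Morse--Sard theorem holds for $g\in L\log^sL$ if and only if $s>\frac12$. The threshold does not depend on $n$ or $m$. It lies below the class $L\log L$ of the Calder\'on--Zygmund theory, so under \eqref{LIL} the highest derivatives of $v$ need not be integrable, and $v$ need not be locally bounded. For noninteger $\al$ we do not prove that \eqref{LIL} is sharp.
\end{rem}

\subsection{The counterexample for subharmonic functions}

Consider the simplest case $n=\al=2$, $m=d=1$. Alberti, Bianchini and Crippa~\cite{ABC} showed that a Lipschitz function whose Laplacian is a measure has the {\it weak} Sard property: its critical values become negligible after a set of zero area is removed from the critical set. (For the fine differentiability of such functions see also~\cite{CV}.) It turns out that the removal is necessary, even when the Laplacian is positive.

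\begin{ttt}\label{subh}{\sl
\begin{itemize}
\item[(i)] If $f$ is a function on a plane domain and $|\Delta f|\,\Lambda(|\Delta f|)$ is locally integrable, then the critical values of $f$ have measure zero.
\item[(ii)] There is a function $f\in C^1(\R^2)$ with $\Delta f\in L_{1,\rm loc}(\R^2)$ and $\Delta f\ge1$ whose critical values have positive measure.
\end{itemize}}
\end{ttt}

Here $\Delta f$ is the distributional Laplacian. The examples in Theorems~\ref{main} and~\ref{subh} differ in nature from Whitney's: their gradients cannot satisfy any H\"older condition.

\begin{ttt}\label{hold}{\sl
Let \eqref{par} hold and $g\in L_1$. If $v=K_\al*g$ is locally of class $C^{1,\gamma}$ for some $\gamma>0$, then $v$ satisfies~\eqref{MS}.}
\end{ttt}

\subsection{Comparison with the Luzin $N$-property}

In the terminology of \cite{FKR}, a function has the $(1,1)$-$N$-property if it sends $\Ha^1$-null sets to $\Ha^1$-null sets. For $W^n_1(\R^n)$ this property holds together with the Morse--Sard theorem~\cite{BKK2}. For potentials the two have different thresholds. The following fact is much simpler than Theorem~\ref{main}, and we include it for comparison.

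\begin{ttt}\label{Nprop}{\sl
Let $\al=n\ge2$ and $d=1$. If $\int|g|\log(2+|g|)\,dx<\infty$, then $K_n*g$ has the $(1,1)$-$N$-property. If $\Lambda_0\ge1$ is nondecreasing and $\Lambda_0(t)=o(\log t)$, then some continuous function $K_n*g$ with $\int|g|\,\Lambda_0(|g|)\,dx<\infty$ maps a compact set of dimension zero onto~$[0,1]$.}
\end{ttt}

In particular, under \eqref{LIL} the image of the set of nondifferentiability points need not be negligible, in contrast to the situation in~\cite{FKR}.

\medskip

We close the introduction with the ideas of the proofs and their sources. Each dyadic scale contributes to $\nabla v$ a convolution of $g$ with an odd kernel. By antisymmetry, $N$ scales together have the size $\sqrt N$ rather than $N$. This effect underlies the Cartan type estimates of Anderson and Eiderman~\cite{AE} and of Eiderman, Nazarov and Volberg~\cite{ENV}. We need it with Gaussian tails, which produce the triple logarithm.

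The resulting estimate for $\nabla v$ is only of weak type, whereas the scheme of \cite{BKK2,KK,HKK} needs a strong type estimate. From these papers we keep the approximation by polynomials and the use of Yomdin's theorem~\cite{Yom}. The main new step shows that, if \eqref{MS} fails, then at many critical points the derivative degenerates very slowly: its $m$-th singular value at the scale $2^{-j}$ stays above $2^{-\sqrt j}$. For such points the weak type estimate suffices.

In the counterexample we decrease $\log|\nabla f|$ on average, step by step, as Bourgain and Wolff~\cite{BW} did for harmonic functions. Here the average is taken over the values of $f$. One step uses a large deviation of the Riesz transform on a Cantor set, the duality argument of Davie and \O ksendal~\cite{DO}, and a fixed point theorem.

\section{Preliminaries}\label{prel}

We write $\meas$ for the Lebesgue measure, $\Ha^s_\infty$ for the Hausdorff content, and $\|\omega\|$ for the total variation of a measure $\omega$. Functions are represented by the limits of their means over balls. We call $v$ {\it differentiable in the mean} at $x$ if, for some matrix $\nabla v(x)$,
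$$\int_{B(x,r)}|v(y)-v(x)-\nabla v(x)(y-x)|\,dy=o(r^{n+1})\qquad\mbox{as }r\to0 .$$
With this definition $Z_{v,m}$ is a Borel set. Put
$$\tau=n-\al+1=\mu+m<n,\qquad \beta=\frac{\al-1}4,\qquad M=2n+2,\qquad r_j=2^{-j}.$$
Thus $\tau$ is the critical dimension $\tau_*$ of \cite{FKR} for $p=1$. A finite positive measure $\nu$ has {\it growth $\tau$} if $\nu(B(x,r))\le C_\nu r^\tau$ for all balls. By Frostman's lemma, an analytic set $F$ with $\Ha^s(F)>0$ carries a nonzero measure with $\nu(B(x,r))\le r^s$; for bounded $F$ one can take $\|\nu\|\ge c\,\Ha^s_\infty(F)$ (see \cite[Section~3.1 and Appendix~B]{BP}).

\subsection{On densities of measures}

For a finite positive measure $\omega$ and an integer $j\ge0$ put
$$\delta_j\omega(x)=2^{j\tau}\omega(B(x,r_j)),\qquad \Theta_j\omega(x)=2^{j\tau}\int\frac{d\omega(y)}{(1+2^j|x-y|)^{M}} .$$
Clearly,
\begin{equation}\label{th1}
\begin{split}
&\delta_j\omega\le C\,\Theta_j\omega,\qquad 2^{\tau-M}\Theta_j\omega\le\Theta_{j+1}\omega\le2^\tau\Theta_j\omega,\\
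&\Theta_j\omega(y)\le C\,\Theta_j\omega(x)\quad\mbox{if }|x-y|\le10r_j .
\end{split}
\end{equation}
Splitting $B(x,r_j)$ into dyadic annuli, we also get
\begin{equation}\label{th2}
\Theta_i\omega\le C\sum_{l=j}^i2^{l-i}\delta_l\omega+C\,2^{j-i}\Theta_j\omega\qquad\mbox{for }i\ge j .
\end{equation}

\subsection{On the dyadic decomposition of potentials}

Let $v=K_\al*g$ with $g\in L_1$, $g\ne0$. Fix a radial Schwartz function $\varphi$ with $\widehat\varphi=1$ for $|\xi|\le1$ and $\widehat\varphi=0$ for $|\xi|\ge2$. Put $v_j=2^{jn}\varphi(2^j\cdot)*v$ for $j\ge0$, and $v_{-1}=0$. At each point of differentiability in the mean, $v_j\to v$ and $\nabla v_j\to\nabla v$. Further,
$$v_j-v_{j-1}=K^j*g,\qquad K^j(x)=2^{j(n-\al)}\psi_j(2^jx),$$
where the functions $\psi_j$ are radial and form a bounded set in the Schwartz space. We use the notation
$$a_j=\Theta_j(|g|\,dx),\qquad \kappa_j=\sum_{i=0}^j2^{i-j}a_i,\qquad \lambda_j=\lambda(\nabla v_j),$$
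where $\lambda(A)$ is the $m$-th largest singular value of a matrix $A$. The function $\lambda$ is Lipschitz, and it vanishes exactly when $\rank A<m$. We have
\begin{equation}\label{LP}
|\nabla^l(v_j-v_{j-1})|\le C_l\,r_j^{1-l}a_j\qquad(l\ge0),
\end{equation}
and therefore
\begin{equation}\label{lam}
|\lambda_j-\lambda_{j-1}|\le Ca_j,\qquad |\lambda_j(x)-\lambda_j(y)|\le C\kappa_j(x)\quad\mbox{if }|x-y|\le r_j .
\end{equation}
By \eqref{th1} and \eqref{LP}, on $B(x,10r_j)$ we have $|\nabla^{M+1}v_j|\le C\sum_{i\le j}2^{iM}a_i(x)\le C2^{jM}a_j(x)$. So the Taylor polynomial $P$ of $v_j$ at $x$ of degree $M$ satisfies
\begin{equation}\label{Tay}
r_j^{-1}|v_j-P|+|\nabla v_j-\nabla P|\le Ca_j(x)\qquad\mbox{on }B(x,10r_j).
\end{equation}

If \eqref{LIL} holds, we also put
$$d\sigma=|g|\,\Lambda(|g|)\,dx,\qquad a_j^*=\Theta_j\sigma\ge a_j .$$
Treating separately the sets where $|g|\le2^{2\beta j}$ and $|g|>2^{2\beta j}$, we obtain
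\begin{equation}\label{split}
a_j\le C\bigl(2^{-2\beta j}+j^{-1/2}a_j^*\bigr)\qquad(j\ge1).
\end{equation}

\subsection{On near-critical values of polynomials}

\begin{ttt}[Yomdin \cite{Yom}; see also \cite{HKK}]\label{yom}{\sl
Let $P:\R^n\to\R^d$ be a polynomial of degree at most $M$, let $B$ be a ball of radius $r$, and let $0<t\le1$. Then the set
$$\{P(x):\ x\in B,\ |\nabla P(x)|\le1,\ \lambda(\nabla P(x))\le t\}$$
can be covered by $Ct^{1-m}$ balls of radius $tr$, where $C=C(n,d,m,M)$.}
\end{ttt}

\subsection{On convolutions with odd kernels}

We say that $T$ is an {\it odd operator of length $N$} if $T\omega=\sum_{i\in J}k_i*\omega$, where $J$ is a set of at most $N$ nonnegative integers and the kernels $k_i$ are odd real functions with
\begin{equation}\label{ker}
|k_i(x)|+2^{-i}|\nabla k_i(x)|\le C_T\,2^{i\tau}(1+2^i|x|)^{-M}.
\end{equation}
In the next three lemmas $\nu$ is a nonzero measure of growth $\tau$, and the constants depend only on $n,\tau,C_\nu,C_T$.

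\begin{lem}\label{gauss}{\sl
If $T$ is an odd operator of length $N$, then $\int e^{s\,T\nu}\,d\nu\le e^{Cs^2N}\|\nu\|$ for all $s\in\R$.}
\end{lem}

\begin{lem}\label{weak}{\sl
Let $T$ be an odd operator of length $N$, let $\omega$ be a finite signed measure, and let $0<\e\le\frac12$. Then there is a set $X$ such that $\nu(X)\le\e\|\nu\|$ and
$$\int_{\R^n\setminus X}|T\omega|\,d\nu\le C\sqrt{N\log(1/\e)}\;\|\omega\| .$$}
\end{lem}

\begin{lem}\label{dual}{\sl
Let $T=(T_1,\dots,T_n)$ consist of odd operators of length $N$. Then there is a function $\chi$ such that $0\le\chi\le1$, \ $\int\chi\,d\nu\ge\frac12\|\nu\|$, and $|T(\chi\nu)|\le C\sqrt N$ on $\R^n$.}
\end{lem}

The partial derivatives of $K^i$ are odd and satisfy \eqref{ker}. This leads to the following estimate, which is the only place where the triple logarithm in \eqref{LIL} is used.

\begin{lem}\label{content}{\sl
Let \eqref{LIL} hold. Then for all $x_0\in\R^n$, $l>j\ge1$ and $A\ge1$
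$$\Ha^\tau_\infty\Bigl\{x\in B(x_0,r_j):\ |\nabla v_l(x)-\nabla v_j(x)|>A\bigl(a_j^*(x_0)+2^{-2\beta j}\bigr)\Bigr\}\le \frac{C}{A}\,r_j^\tau,$$
where $C$ depends only on $n,d,\al$.}
\end{lem}

The proofs of Lemmas~\ref{gauss}--\ref{content} are given in the Appendix.

\section{Proofs of the Morse--Sard properties (Theorems~\ref{main}(i), \ref{subh}(i) and \ref{hold})}\label{pos}

In this section $v=K_\al*g$, $g\in L_1$, and {\it we suppose that \eqref{MS} fails}. Constants may depend on $v$ and on the measure $\nu$ constructed below, but not on the scale. Condition \eqref{LIL} is used only in Subsection~\ref{final}.

\subsection{A measure on the critical set}

\begin{lem}\label{meas}{\sl
There are a compact set $E\subset Z_{v,m}$ and a nonzero measure $\nu$ on $E$ of growth $\tau$ such that
\begin{equation}\label{nu}
\nu\bigl(B(x,r)\cap v^{-1}(B(y,s))\bigr)\le r^\mu s^m\qquad\mbox{for all }x,y,r,s,
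\end{equation}
and $\nabla v_j\to\nabla v$, $a_j\to0$ uniformly on $E$.}
\end{lem}

\begin{proof}
Choose a closed cube $Q$ for which the set $Y=\{y:\Ha^\mu(Z_y)>0\}$ is not $\Ha^m$-null, where $Z_y=Q\cap Z_{v,m}\cap v^{-1}(y)$. The positive measures $\omega$ on $Q$ with $\omega(B(x,r))\le r^\mu$ for all open balls form a compact metrizable space. The pairs $(y,\omega)$ with $\omega\ne0$ and $\omega(Q\setminus Z_y)=0$ form a Borel set. By Frostman's lemma its projection is $Y$ (for $\mu=0$ use point masses). Hence $Y$ is analytic, and by the Jankov--von Neumann theorem \cite[18.1]{Kech} there is a universally measurable selection $y\mapsto\omega_y$. Take a nonzero finite measure $\rho$ on $Y$ with $\rho(B(y,s))\le s^m$. Then $\nu=\int\omega_y\,d\rho(y)$ is nonzero, is carried by $Z_{v,m}$, and satisfies~\eqref{nu}.

The set of points of differentiability in the mean is a countable union of Borel sets on which $v$ is Lipschitz. Restrict $\nu$ to one of them of positive measure. Then \eqref{nu} shows that $\nu$ has growth $\tau$, so it vanishes on $\Ha^\tau$-null sets. Since $\tau<n$, we have $\delta_j(|g|\,dx)\to0$ at $\Ha^\tau$-almost every point \cite[\S2.4.3]{EG}. By \eqref{th2}, $a_j\to0$ \ $\nu$-a.e. It remains to apply Egorov's theorem.
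\end{proof}

In particular, $\nabla v_j$ and $a_j$ are bounded on $E$ uniformly in $j$, and $\lambda_j\to0$ uniformly on~$E$.

\begin{lem}\label{lemY}{\sl
Let $B$ be a ball of radius $5r_j$ and $t>0$. Then the set
$$S=\bigl\{x\in E\cap B:\ \lambda_j(x)\le t,\ \ a_i(x)\le2^{(i-j)/2}t\ \mbox{ for all }i\ge j\bigr\}$$
satisfies $\nu(S)\le Ct\,r_j^\tau$.}
\end{lem}

\begin{proof}
For $t\ge1$ this is the growth condition. Let $t<1$. By \eqref{LP}, $|v-v_j|\le Ctr_j$ on $S$. Take the polynomial $P$ from \eqref{Tay} at some point of $S$. Then
$$|v-P|\le Ctr_j,\qquad|\nabla P|\le C,\qquad\lambda(\nabla P)\le Ct\qquad\mbox{on }S.$$
By Theorem~\ref{yom}, applied to $P/C$, the set $v(S)$ is covered by $Ct^{1-m}$ balls of radius $Ctr_j$. Now \eqref{nu} gives $\nu(S)\le Ct^{1-m}r_j^\mu(tr_j)^m=Ctr_j^\tau$.
\end{proof}

\begin{lem}\label{sing}{\sl The measure $\nu$ is singular with respect to the Lebesgue measure.}
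\end{lem}

\begin{proof}
Let $0<\e<1$. Write $g=g'+g''$, where $\widehat{g'}\in C_0^\infty$ and $\|g''\|_{L_1}<\e^2$. Let $E_\e$ be the part of $E$ where the Hardy--Littlewood maximal function of $g''$ is at most $\e$. Then $\meas(E\setminus E_\e)\le C\e$, and $\Theta_j(|g''|\,dx)\le C\e r_j^{\al-1}$ on $E_\e$.

For large $j$ we have $K^j*g'=0$. Hence on $E_\e$
$$\lambda_j\le C|\nabla v-\nabla v_j|\le C\e r_j^{\al-1},\qquad |v-v_j|\le C\e r_j^{\al}.$$
The smooth function $K_\al*g'$ contributes only $O(r_j^M)$ to the Taylor remainder. So, for large $j$ and $x\in E_\e$, \eqref{Tay} holds with $\e r_j^{\al-1}$ in place of $a_j(x)$. The proof of Lemma~\ref{lemY} with $t=\e r_j^{\al-1}$ gives $\nu(E_\e\cap B)\le C\e r_j^n$ for all balls $B$ of radius $r_j$. Thus $\nu(E_\e)\le C\e$, where $C$ does not depend on~$\e$.
\end{proof}

Passing to a compact subset, we assume from now on that $\meas E=0$. Let $\omega$ be a finite absolutely continuous positive measure. By the differentiation theorem,
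\begin{equation}\label{diff}
\delta_j\omega(x)=o\bigl(\delta_j\nu(x)\bigr)\qquad\mbox{for $\nu$-a.a. }x .
\end{equation}
Moreover, if $X_j$ is an $r_j$-separated subset of $E$, then by dominated convergence
\begin{equation}\label{net}
\sum_{x\in X_j}r_j^\tau\,\Theta_j\omega(x)\le C\int\frac{d\omega(y)}{1+2^j\dist(y,E)}\to0\qquad\mbox{as }j\to\infty .
\end{equation}

\subsection{An estimate on a single ball}

The next lemma shows that concentration of $g$ at finer scales costs only a logarithm. Put
$$D_j=\sup_{i\ge j}2^{(j-i)/2}\,\delta_i(|g|\,dx).$$

\begin{lem}\label{spike}{\sl
Let $x_0\in E$, $B=B(x_0,r_j)$, $a=a_j(x_0)$ and $h=\lambda_j(x_0)+\kappa_j(x_0)$. Then for all $t>0$
$$\nu\{x\in B:\ D_j(x)\le t\}\le Cr_j^\tau\bigl(h+a\log(2+t/a)\bigr).$$}
\end{lem}

\begin{proof}
Note that $a\le h$. If $x\in B$, $s\ge a$ and $D_j(x)\le2s$, then \eqref{th1}, \eqref{th2} and \eqref{lam} give
\begin{equation}\label{sp1}
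a_i(x)\le C2^{(i-j)/2}s,\qquad\lambda_i(x)\le C\bigl(h+2^{(i-j)/2}s\bigr)\qquad\mbox{for all }i\ge j .
\end{equation}
By Lemma~\ref{lemY}, the part of $B$ where $D_j\le a$ has measure at most $Chr_j^\tau$.

Now let $s=2^la<t$, $l\ge0$, and $A_s=\{x\in E\cap B:\ s<D_j(x)\le2s\}$. Each $x\in A_s$ is the centre of a ball $B'$ of some radius $r_i$, $i\ge j$, with
$$\int_{B'}|g|\,dy>2^{(i-j)/2}s\,r_i^\tau .$$
By \eqref{sp1} and Lemma~\ref{lemY} at the scale $r_i$,
$$\nu(A_s\cap5B')\le C\bigl(h+2^{(i-j)/2}s\bigr)r_i^\tau\le C\Bigl(\frac hs+1\Bigr)\int_{B'}|g|\,dy .$$
Select disjoint balls $B'$ such that the balls $5B'$ cover $A_s$. They lie in $2B$, and $\int_{2B}|g|\le Car_j^\tau$. Hence $\nu(A_s)\le C(2^{-l}h+a)r_j^\tau$. Summation over $l$ completes the proof.
\end{proof}

Since $D_j$ is bounded on $E$, we get in particular
\begin{equation}\label{dens}
\delta_j\nu\le C\bigl(\lambda_j+\kappa_j+a_j\log(2+1/a_j)\bigr)\qquad\mbox{on }E .
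\end{equation}

\subsection{The speed of degeneration of the derivative}

On $E$ define
$$G_j=\sup_{i\ge j}(\lambda_i+a_i).$$
These functions are positive and decrease to zero, and $G_0\ge a_0\ge c>0$.

\begin{lem}\label{desc}{\sl
There are Borel functions $u_j:E\to[0,1]$ such that
\begin{equation}\label{d1}
\log\frac{G_0}{G_N}\le C\sum_{j=0}^Nu_j\qquad\mbox{for all }N,
\end{equation}
\begin{equation}\label{d2}
u_j\le\frac{a_j}{G_j},\qquad\int_{B(x_0,r_j)}u_j\,d\nu\le Cr_j^\tau a_j(x_0)\qquad\mbox{for all }x_0\in E .
\end{equation}}
\end{lem}

\begin{proof}
Put $w_j=a_j/G_j\le1$. By \eqref{th1} and \eqref{lam}, $G_{j-1}\le G_j+C_0a_j$. Therefore
\begin{equation}\label{d3}
G_i/G_j\le\exp\bigl(C_0(w_{i+1}+\dots+w_j)\bigr)\qquad\mbox{for }i\le j .
\end{equation}
Fix $\theta>0$ so small that $\sum_{l\ge0}2^{-l}\theta(l+1)e^{C_0\theta(l+1)}\le1$. Define
$$u_j=w_j\quad\mbox{if }\ w_j>\theta/2\ \mbox{ or }\ \kappa_j\le G_j,\qquad u_j=0\quad\mbox{otherwise}.$$

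Fix a point of $E$ and put $U=w_0+\dots+w_N$. Call an index $j$ {\it quiet} if $w_i+\dots+w_j\le\theta(j-i+1)$ for all $0\le i\le j$. For a quiet index, \eqref{d3} gives
$$\frac{\kappa_j}{G_j}=\sum_{i\le j}2^{i-j}w_i\frac{G_i}{G_j}\le1,$$
so that $u_j=w_j$. The other indices $j\le N$ are covered by disjoint intervals of indices on which the mean of $w$ exceeds $\theta$ (choose the intervals from right to left). So there are at most $U/\theta$ of them. Since $w_j-u_j\le\theta/2$ always, we get $\sum_{j\le N}(w_j-u_j)\le U/2$. Thus $U\le2\sum_{j\le N}u_j$, and \eqref{d1} follows from~\eqref{d3}.

To prove \eqref{d2}, take $B,a,h$ as in Lemma~\ref{spike}. At the points of $E\cap B$ with $w_j>\theta/2$ we have $G_j\le Ca$. By Lemma~\ref{lemY} they have measure at most $Car_j^\tau$.

At the points of $E\cap B$ with $\kappa_j\le G_j$ we have $G_j\ge ch$, by \eqref{th1} and \eqref{lam}. Consider the part of $E\cap B$ where $2^lch\le G_j<2^{l+1}ch$, $l\ge0$. There $u_j\le C2^{-l}a/h$. Since $D_j\le CG_j$ and $a\le h$, Lemma~\ref{spike} bounds the measure of this part by $C(l+1)hr_j^\tau$. Summing over $l$, we obtain~\eqref{d2}.
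\end{proof}

Cover $E$ by balls of radius $r_j$ centred at a maximal $r_j$-separated subset. Then \eqref{d2} and \eqref{net} yield
\begin{equation}\label{d4}
\int u_j\,d\nu\to0\qquad\mbox{as }j\to\infty .
\end{equation}

\subsection{Proof of Theorem~\ref{hold}}

We may assume that $\gamma<1$. If $x\in E$ and $r\le1$, then on $B(x,r)$ the mapping $v$ is within $Cr^{1+\gamma}$ of an affine mapping of rank less than $m$. So $v(B(x,r))$ is covered by $Cr^{\gamma(1-m)}$ balls of radius $r^{1+\gamma}$, and \eqref{nu} gives $\delta_j\nu\le Cr_j^\gamma$ on $E$. By \eqref{diff} and \eqref{th2}, $a_j=O(r_j^\gamma)$ at $\nu$-almost every point. Also $\lambda_j\le C|\nabla v_j-\nabla v|\le Cr_j^\gamma$ on $E$. Hence
$$\liminf_{N\to\infty}N^{-1}\log(G_0/G_N)>0\qquad\mbox{$\nu$-a.e.}$$
But $\int\log(G_0/G_N)\,d\nu=o(N)$ by \eqref{d1} and \eqref{d4}. This contradicts Fatou's lemma. \qed

\subsection{Proof of Theorem~\ref{main}(i)}\label{final}

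Now assume \eqref{LIL}.

\begin{lem}\label{often}{\sl
On a set of positive $\nu$-measure, $\lambda_j+a_j\ge2^{-\sqrt j/2}$ for infinitely many~$j$.}
\end{lem}

\begin{proof}
By \eqref{split}, at each point either $a_j\le C2^{-2\beta j}$ or $a_j\le Cj^{-1/2}a_j^*$. Use the first inequality in \eqref{d2} for the points of the first kind. Cover the points of $E$ of the second kind by balls centred at a maximal $r_j$-separated set of such points, and use the second inequality in \eqref{d2} together with \eqref{net} for $\omega=\sigma$. This gives
\begin{equation}\label{d5}
\int_{\{G_j\ge2^{-\beta j}\}}u_j\,d\nu\le C2^{-\beta j}+o(j^{-1/2})=o(j^{-1/2}).
\end{equation}
Take a large integer $N_0$. Let $J=J(x)$ be the first $j\ge N_0$ with $G_j(x)<2^{-\beta j}$, and $J=\infty$ if there is none. Apply \eqref{d1}, using \eqref{d4} for $j<N_0$, \eqref{d5} for $N_0\le j<J$, and $u_J\le1$. We get
\begin{equation}\label{d6}
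\int\log\frac{G_0}{G_{\min(J,N)}}\,d\nu\le C+\e(N_0)N_0+\e(N)\sqrt N\qquad(N\ge N_0),
\end{equation}
where the function $\e(\cdot)$ does not depend on $N_0$ and tends to zero at infinity. The integrand is nonnegative, and it is at least $cN$ on the set $\{N/2<J\le N\}$. Taking $N=2^lN_0$ and summing over $l\ge0$, we find
$$\nu\{J<\infty\}\le C\bigl(\e(N_0)+N_0^{-1/2}\bigr).$$
Fix $N_0$ so large that $\nu\{J=\infty\}>0$. By \eqref{d6} and Fatou's lemma, $\liminf N^{-1/2}\log(G_0/G_N)=0$ almost everywhere on $\{J=\infty\}$. At such a point $G_N>2^{-\sqrt N/2}$ for infinitely many $N$. For each of them there is $j\ge N$ with $\lambda_j+a_j\ge2^{-\sqrt N/2}\ge2^{-\sqrt j/2}$.
\end{proof}

\begin{lem}\label{slow}{\sl
At $\nu$-almost every point, \ $a_j^*+\sqrt j\,a_j=o\bigl(\lambda_j+2^{-\sqrt j}\bigr)$.}
\end{lem}

\begin{proof}
Fix a point of $E$ at which \eqref{diff} holds for $\omega=\sigma$. Put
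$$s_i=\lambda_i+\sqrt i\,a_i+2^{-\sqrt i},\qquad W_j=\max_{1\le i\le j}2^{(i-j)/2}s_i .$$
Then $W_l\le2^{(j-l)/2}W_j$ for $l\le j$, and $\kappa_j\le CW_j$. Considering the cases $a_j\ge4^{-\sqrt j}$ and $a_j<4^{-\sqrt j}$, we see that $a_j\log(2+1/a_j)\le Cs_j$. So \eqref{dens} gives $\delta_j\nu\le CW_j$, and hence $\delta_j\sigma=o(W_j)$. Since $W_j\ge2^{-\sqrt j}$, it follows from \eqref{th2}, and then from \eqref{split}, that
\begin{equation}\label{s1}
a_j^*+\sqrt j\,a_j=o(W_j).
\end{equation}

It remains to estimate $W_j$. Let the maximum in its definition be attained at $i=i(j)$. Since $W_j\ge2^{-\sqrt j}$, we have $i\to\infty$ as $j\to\infty$. Also $W_l=2^{(i-l)/2}s_i$ for $i\le l\le j$. By \eqref{s1}, $\sum_{l=i}^j\sqrt l\,a_l=o(s_i)$. Now \eqref{lam} gives $s_i\le\lambda_j+2^{-\sqrt i}+o(s_i)$. As $\sqrt j-\sqrt i\le(j-i)/2$, for large $j$ we obtain
$$W_j=2^{(i-j)/2}s_i\le2\bigl(\lambda_j+2^{-\sqrt j}\bigr).\qedhere$$
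\end{proof}

Consider a point at which the conclusions of both lemmas hold. Then $\lambda_j\ge2^{-\sqrt j}$ for infinitely many $j$. If this holds for some sufficiently large $j$, then by \eqref{th1}, \eqref{lam} and Lemma~\ref{slow}
$$\lambda_{j+1}\ge\lambda_j-Ca_j\ge\lambda_j\bigl(1-o(j^{-1/2})\bigr)\ge2^{-\sqrt{j+1}}.$$
So $\lambda_j\ge2^{-\sqrt j}$ for {\it all} large $j$. Using Lemma~\ref{slow} again, we conclude that
\begin{equation}\label{s2}
\frac{\lambda_j}{a_j^*+2^{-2\beta j}}\to\infty .
\end{equation}
By Egorov's theorem, \eqref{s2} holds uniformly on a compact set $F\subset E$ with $\nu(F)>0$.

Let $A\ge1$, $x_0\in F$, and let $j$ be large, depending only on $A$. Recall that $\lambda_l\to0$ uniformly on $E$. Hence, by \eqref{s2} and \eqref{th1}, for sufficiently large $l$
$$|\nabla v_l-\nabla v_j|\ge\lambda_j-\lambda_l>A\bigl(a_j^*(x_0)+2^{-2\beta j}\bigr)\qquad\mbox{on }F\cap B(x_0,r_j).$$
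By Lemma~\ref{content}, $\Ha^\tau_\infty(F\cap B(x_0,r))=o(r^\tau)$ uniformly in $x_0\in F$. Thus every sufficiently fine cover of $F$ can be replaced by a finer one for which the sum of the $\tau$-th powers of the diameters is at most half as large. Iteration gives $\Ha^\tau(F)=0$. Since $\nu$ has growth $\tau$, we get $\nu(F)=0$, a contradiction. \qed

\medskip

Theorem~\ref{subh}(i) follows at once. Indeed, $f\in W^1_{p,\rm loc}$ for all $p<2$. So for every smooth cut-off function $\zeta$ the function $g=(1-\Delta)(\zeta f)$ satisfies \eqref{LIL}, and $\zeta f=K_2*g$.

\section{Construction of the counterexamples (Theorems~\ref{main}(ii), \ref{subh}(ii) and \ref{Nprop})}\label{neg}

We first work with real functions on $\R^k$, $k\ge2$, and with potentials of order $k$. Lemmas~\ref{gauss} and~\ref{dual} will be used with $n=k$ and $\tau=1$.

Fix a radial function $\zeta\in C_0^\infty(B(0,8))$ equal to $1$ on $B(0,7)$, and put $\Gamma(x)=\zeta(x)\log|x|$. Then
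\begin{equation}\label{Gam}
(-\Delta)^{k/2}\Gamma=-c_k\delta+R,\qquad c_k>0,\quad R\in L_1\cap L_\infty ,
\end{equation}
where $\delta$ is the Dirac measure. Indeed, $\widehat\Gamma$ is smooth, and at infinity it differs from a negative multiple of $|\xi|^{-k}$ by a Schwartz function. So $\widehat R$ is the sum of a Schwartz function and a $C_0^\infty$ multiple of $|\xi|^k$, whence $|R(x)|\le C(1+|x|)^{-2k}$.

Let $b=q^2$, where $q$ is a large even integer, and let $\theta_0>0$ be small. Both are absolute constants, chosen in the proof of Lemma~\ref{dev}. Let $\Gamma_N$ be the convolution of $\Gamma$ with a standard nonnegative radial mollifier of radius $b^{-N}$. Then $\Gamma_N$ is even, is supported in $B(0,9)$, and $|\nabla^l\Gamma_N(x)|\le C(|x|+b^{-N})^{-l}$ for $l=1,2$. A radial dyadic partition of unity shows that the convolutions with $\partial_i\Gamma_N$ are odd operators of length~$CN$.

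\subsection{A Cantor set which meets every level}

Expand $t\in[0,1)$ in the base $b$ as $t=\sum_{l\ge1}t_lb^{-l}$, and put
$$y(t)=\sum_{l=1}^N\frac{t_l\bmod q}{q}\,b^{1-l}.$$
Let $F$ be a $C^1$ function on $B(0,20)$ with
\begin{equation}\label{F}
|F(0)|\le1,\qquad|\nabla F-e_1|\le\theta_0 .
\end{equation}
For each $t\in[0,1)$ there is a unique point
$$x(t)=x_F(t)=(X(t),y(t),0,\dots,0)\in B(0,3)\qquad\mbox{with}\quad F(x(t))=t .$$
By \eqref{F},
\begin{equation}\label{X}
|X(t)-X(t')-(t-t')|\le\theta_0|x(t)-x(t')| .
\end{equation}
So $|x(t)-x(t')|$ differs from $|(t,y(t))-(t',y(t'))|$ by a factor of at most $2$. In particular, the image $\nu_F$ of the Lebesgue measure on $[0,1)$ under $x_F$ satisfies $\nu_F(B(x,r))\le4r$. Also $\diam x(J)\le4|J|$ for each $b$-adic interval $J$, and $x(\cdot)$ is $2$-Lipschitz on each $b$-adic interval of length $b^{-N}$.

\begin{lem}\label{dev}{\sl
There are positive constants $c,C,L_0$, depending only on $k$, such that for $L_0\le L\le N$ the function $U(t)=(\partial_1\Gamma_N*\nu_F)(x(t))$ satisfies
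$$\meas\bigl\{t:\ U(t)\ge c\sqrt{NL}\,\bigr\}\ge e^{-CL}.$$}
\end{lem}

\begin{proof}
Put $K(t,t')=(X(t)-X(t'))\,|x(t)-x(t')|^{-2}$. Let $I$ be a $b$-adic interval of length $b^{1-l}$, $1\le l\le N$. Its $b$ children are indexed by the digits $qi+i'$ with $0\le i,i'<q$. On the child with the index $(i,i')$ the point $(t,y(t))$ is within $2|I|/b$ of
$$z_I+\frac{|I|}q\Bigl(i+\frac{i'}q,\ i'\Bigr),$$
where $z_I$ depends only on $I$. So, if $q$ is large and $t,t'$ lie in children whose indices differ by a vector $\Delta\ne0$, then
\begin{equation}\label{sep}
|x(t)-x(t')|\ge c\,|I|\,|\Delta|/q .
\end{equation}
For $t$ in a child $I'$ of $I$ define $V_I(t)=\int_{I\setminus I'}K(t,t')\,dt'$, and put $V_I=0$ outside $I$. Summing $|\Delta|^{-2}$ over the children, we get from \eqref{sep}
\begin{equation}\label{V}
|V_I(t)-V_I(\tilde t)|\le C\,\frac{\log b}{|I|}\,|x(t)-x(\tilde t)|\qquad\mbox{for }t,\tilde t\in I' .
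\end{equation}
The constants in \eqref{sep}--\eqref{V2} do not depend on $b$ or $\theta_0$.

Let $\epsilon_l(t)=1$ if $t_l\ge b/2$, and $\epsilon_l(t)=-1$ otherwise. Let $I^+$ and $I^-$ be the right and left halves of $I$. The kernel $K$ is antisymmetric, so $\int V_I\,dt=0$. Moreover, by \eqref{X},
\begin{equation}\label{V1}
\begin{split}
\int V_I\,\epsilon_l\,dt&=2\int_{I^+}\!\int_{I^-}K(t,t')\,dt'dt\\
&\ge2\int_{I^+}\!\int_{I^-}\Bigl(\frac{t-t'}{16|I|^2}-\frac{2\theta_0}{t-t'}\Bigr)dt'dt\ge2c_1|I|
\end{split}
\end{equation}
with some $0<c_1\le1$, if $\theta_0$ is small. If $i>l$ and $J\subset I$ is a $b$-adic interval of length $b^{1-i}$, then $\int_J\epsilon_i=0$, and \eqref{V} gives
\begin{equation}\label{V2}
\Bigl|\int_JV_I\,\epsilon_i\,dt\Bigr|\le C\,b^{l-i}\log b\;|J| .
\end{equation}

For $0<u\le\frac12$ consider the probability densities $p_i=\prod_{l\le i}(1+u\epsilon_l)$, $p_0=1$. Each $p_i$ is constant on the $b$-adic intervals of length $b^{-i}$, and $p_N=p_{l-1}+u\sum_{i=l}^N\epsilon_ip_{i-1}$. Hence
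$$\int V_I\,p_N\,dt\ge u\Bigl(2c_1-C\frac{\log b}b\Bigr)\int_Ip_{l-1}\,dt\ge c_1u\int_Ip_{l-1}\,dt$$
if $b$ is large. This fixes $\theta_0$ and $b$. The function $U_0=\sum_IV_I$ thus satisfies $\int U_0\,p_N\,dt\ge c_1uN$. Also $\int p_N\log p_N\le\log\int p_N^2\le Nu^2$. By Jensen's inequality, for $0<s\le1$ and $u=c_1s/2$,
$$\log\int_0^1e^{sU_0}dt\ge\int_0^1(sU_0-\log p_N)\,p_N\,dt\ge\tfrac14c_1^2s^2N .$$

Now $U_0(t)$ is the integral of $K(t,t')$ over all $t'$ outside the $b$-adic interval of length $b^{-N}$ containing $t$. For such $t'$ the vector $z=x(t)-x(t')$ satisfies $|z|\ge2b^{-N}$ by \eqref{sep}, so $|\partial_1\Gamma_N(z)-K(t,t')|\le Cb^{-N}|z|^{-2}$. The growth of $\nu_F$ and the bound $|\nabla\Gamma_N|\le Cb^N$ give $|U-U_0|\le C$.

Take $s=\sqrt{L/N}$. If $L_0$ is large, then $\int e^{sU}\ge e^{c_2L}+1$ with $c_2=c_1^2/8$. So the integral of $e^{sU}$ over the set $S=\{sU\ge c_2L\}$ is at least $1$. By Lemma~\ref{gauss}, $\int e^{2sU}\le e^{CL}$. The Cauchy--Schwarz inequality gives $\meas S\ge e^{-CL}$.
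\end{proof}

\subsection{One step of the construction}

We shall put a small mass on the set found in Lemma~\ref{dev}. Its potential moves the level sets, and with them the Cantor set. This is why a fixed point theorem is needed.

\begin{lem}\label{block}{\sl
There are positive constants $c$ and $C_1$, depending only on $k$, with the following property. Let $L_0\le L\le N$ and $0\le\eta\le\frac12\theta_0e^{-C_1L}$. Let $f$ be a $C^1$ function on $B(0,20)$ with $f(0)=0$ and $|\nabla f-e_1|\le\theta_0/2$. Then there is a positive measure $\omega$ on $\overline B(0,3)$ such that, with $\phi=\Gamma_N*\omega$,
\begin{equation}\label{b1}
\|\omega\|\le\frac{\eta}{\sqrt N},\qquad\sup|\nabla\phi|\le\eta\,e^{C_1L},
\end{equation}
\begin{equation}\label{b2}
\int_0^1\partial_1\phi\bigl(x_{f+\phi}(t)\bigr)\,dt\le-c\,\eta\sqrt L .
\end{equation}}
\end{lem}

\begin{proof}
Let $\mathscr K$ be the set of positive measures on $\overline B(0,3)$ satisfying \eqref{b1}. It is nonempty, convex and weak$^*$ compact. For $\omega\in\mathscr K$ the function $\Gamma_N*\omega$ is supported in $B(0,12)$, so $F=f+\Gamma_N*\omega$ satisfies \eqref{F}. Write $\nu_\omega=\nu_F$, and let $\mathscr T(\omega)$ be the set of all $\omega'\in\mathscr K$ with
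$$\int(\partial_1\Gamma_N*\omega')\,d\nu_\omega\le-c\,\eta\sqrt L,$$
where $c$ is the constant from Lemma~\ref{dev}. This set is convex. Weak$^*$ convergence in $\mathscr K$ implies the convergence of $\Gamma_N*\omega$ in $C^1$ and the uniform convergence of $x_F$. Hence $\mathscr T$ has a closed graph.

Let us check that $\mathscr T(\omega)\ne\emptyset$. Let $\nu'$ be the restriction of $\nu_\omega$ to the set where $\partial_1\Gamma_N*\nu_\omega\ge c\sqrt{NL}$. By Lemma~\ref{dev}, $\|\nu'\|\ge e^{-CL}$. Apply Lemma~\ref{dual} to $\nu'$ and to the convolution with $\nabla\Gamma_N$. Let $\omega'$ be the multiple of $\chi\nu'$ of total mass $\eta/\sqrt N$. Then $|\nabla\Gamma_N*\omega'|\le C\eta e^{CL}$, so $\omega'\in\mathscr K$ if $C_1$ is large. Since $\partial_1\Gamma_N$ is odd,
$$\int(\partial_1\Gamma_N*\omega')\,d\nu_\omega=-\int(\partial_1\Gamma_N*\nu_\omega)\,d\omega'\le-c\,\eta\sqrt L .$$

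By the Kakutani--Fan--Glicksberg theorem~\cite{Gl}, a mapping with a closed graph and nonempty convex values on a compact convex subset of a locally convex space has a fixed point. Any $\omega\in\mathscr T(\omega)$ has the required properties.
\end{proof}

\subsection{The iteration}\label{iter}

Let $p_0$ be a large integer. For $p\ge p_0$ we use integers $N_p\ge p$, to be specified later, and numbers $\eta_p$ such that
\begin{equation}\label{eta}
0\le\eta_p\le\frac1p,\qquad\sum_p\eta_p\sqrt{\log p}=\infty .
\end{equation}
Put
$$L_p=\frac{\log p}{4C_1},\qquad h_{p_0}=b^{-2^{p_0}},\qquad h_{p+1}=h_p^3\,b^{-4N_p}.$$
Then $\eta_pe^{C_1L_p}\le p^{-3/4}$ and $h_p\le2^{-2^p}$. Let $\mathcal I_p$ be the partition of $[0,1)$ into intervals $I=[t_I,t_I+h_p)$. We construct smooth functions $f_p$ on $\R^k$ and points $x_I$, $I\in\mathcal I_p$, such that, with $\xi_I=\nabla f_p(x_I)$,
\begin{itemize}
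\item[(a)] $f_p(x_I)=t_I$, \ $2^{-p}\le|\xi_I|\le2^p$, \ and $|\nabla^2f_p|\le h_p^{-1/2}$ on $\R^k$;
\item[(b)] the closed balls $B_I=\overline B(x_I,20h_p/|\xi_I|)$, $I\in\mathcal I_p$, are disjoint, and $B_{I'}\subset B_I$ if $I'\subset I$.
\end{itemize}

Suppose that $f_p$ and the points $x_I$ are given. Fix $I\in\mathcal I_p$, and let $S_I$ be a similarity with the ratio $h_p/|\xi_I|$ which takes $0$ to $x_I$ and the direction of $e_1$ to that of $\xi_I$. The function $f=(f_p\circ S_I-t_I)/h_p$ satisfies $f(0)=0$ and
$$|\nabla f-e_1|\le20\cdot4^ph_p^{1/2}\le p^{-2}\qquad\mbox{on }B(0,20).$$
Apply Lemma~\ref{block} with $N_p,L_p,\eta_p$, and put
$$\phi_I=h_p\,\phi\circ S_I^{-1},\qquad f_{p+1}=f_p+\sum_{I\in\mathcal I_p}\phi_I .$$
The function $\phi_I$ is supported in the interior of $B_I$, and
\begin{equation}\label{it1}
|\nabla f_{p+1}-\xi_I|\le2p^{-3/4}|\xi_I|\qquad\mbox{on }B_I .
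\end{equation}
Also $|\nabla^2\phi_I|\le C4^pb^{2N_p}/h_p$, which gives $|\nabla^2f_{p+1}|\le h_{p+1}^{-1/2}$. For $t\in I$ put $\tilde t=(t-t_I)/h_p$ and $z(t)=S_I(x_{f+\phi}(\tilde t))$. Then $f_{p+1}(z(t))=t$.

Now choose the points $x_{I'}$ for the intervals $I'\in\mathcal I_{p+1}$, $I'\subset I$, from left to right. We take $x_{I'}$ on the level set $\{f_{p+1}=t_{I'}\}$ within the distance $Ch_{p+1}/|\xi_I|$ of $z(t_{I'})$. By \eqref{it1}, the new balls have radii at most $40h_{p+1}/|\xi_I|$, and two of them can meet only if $|t_{I'}-t_{I''}|\le160h_{p+1}$. So each has to avoid at most $160$ earlier ones. Since the level set is a Lipschitz graph near $z(t_{I'})$, this is possible with an absolute constant $C$. Then (a) and (b) hold for $p+1$.

To start the induction, take $f_{p_0}(x)=x_1+x_2^2$ and choose the points $x_I$ near $t_Ie_1$ in the same way.

\begin{lem}\label{zero}{\sl
Put $\xi_p(t)=\xi_I$ for $t\in I\in\mathcal I_p$. Then $\xi_p(t)\to0$ for almost all $t\in[0,1)$.}
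\end{lem}

\begin{proof}
For $t\in I'\subset I$ we have $|x_{I'}-z(t)|\le Ch_{p+1}/|\xi_I|$. So, by (a), $|\xi_{I'}-\nabla f_{p+1}(z(t))|\le p^{-2}|\xi_I|$. As $|\nabla\phi|\le p^{-3/4}$, it follows that
$$Y_p(t):=\log\frac{|\xi_{p+1}(t)|}{|\xi_p(t)|}=\partial_1\phi\bigl(x_{f+\phi}(\tilde t)\bigr)+O(p^{-3/2}).$$
Let $\overline Y_p(t)$ be the mean of $Y_p$ over the interval of $\mathcal I_p$ containing $t$. By \eqref{b2},
$$\overline Y_p\le-c\,\eta_p\sqrt{\log p}+Cp^{-3/2},$$
so $\sum\overline Y_p=-\infty$ by \eqref{eta}. The functions $Y_p-\overline Y_p$ are martingale differences bounded by $Cp^{-3/4}$. Hence their series converges almost everywhere, and $\log|\xi_p|\to-\infty$ a.e.
\end{proof}

By Egorov's theorem there are a set $A\subset[0,1)$ of positive measure and numbers $\gamma_p\searrow0$ such that $|\xi_p|\le\gamma_p$ on $A$. We keep only the intervals which meet $A$, and put
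$$\Phi_p=\sum_{I\in\mathcal I_p,\ I\cap A\ne\emptyset}\phi_I,\qquad\tilde f_p=x_1+x_2^2+\sum_{l<p}\Phi_l .$$
By (b), on the ball $B_I$ of a kept interval $I\in\mathcal I_p$ we have $\tilde f_p=f_p$ and $\tilde f_{p+1}=f_{p+1}$. For $l>p$ the difference $\tilde f_l-\tilde f_p$ is supported in these balls. If $x$ lies in one of them, apply \eqref{it1} to the smallest kept ball of generation less than $l$ containing $x$. This gives $|\nabla\tilde f_l(x)|\le2\gamma_p$. Since also $|\nabla\tilde f_p(x)|\le2\gamma_p$, we have $|\nabla(\tilde f_l-\tilde f_p)|\le4\gamma_p$ everywhere. Therefore the series $\Phi=\sum\Phi_p$ converges in $C^1$, and $\Phi$ has compact support. Put
$$f=x_1+x_2^2+\Phi .$$
For $t\in A$ the balls $B_I$ with $I\ni t$ shrink to a point $x_t$, at which $f(x_t)=t$ and $\nabla f(x_t)=0$. Thus {\it every point of $A$ is a critical value of $f$}.

By \eqref{Gam}, \eqref{b1} and scaling,
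\begin{equation}\label{norms}
\begin{split}
\|\Phi_p\|_{L_1}+\|(-\Delta)^{k/2}\Phi_p\|_{L_1}&\le C\eta_pN_p^{-1/2},\\
\|\Phi_p\|_{L_\infty}+\|(-\Delta)^{k/2}\Phi_p\|_{L_\infty}&\le C\bigl(2^pb^{N_p}/h_p\bigr)^k .
\end{split}
\end{equation}
The functions $g_p=(1-\Delta)^{k/2}\Phi_p$ obey the same two bounds. Indeed, $g_p=\omega_1*\Phi_p+\omega_2*(-\Delta)^{k/2}\Phi_p$ with two fixed finite measures $\omega_1,\omega_2$ (see \cite[Chapter~V, \S3.2, Lemma~2]{St}).

\subsection{Proof of Theorem~\ref{subh}(ii)}

Take $k=2$, $\eta_p=1/p$ and $N_p=h_p^{-4}$. By \eqref{norms}, $\Delta f-2\in L_1(\R^2)$. The measures $\omega$ in Lemma~\ref{block} are positive. So \eqref{Gam} gives
$$\Delta\phi_I\ge-C\,4^ph_p^{-1}N_p^{-1/2}=-C\,4^ph_p .$$
The functions $\phi_I$ of one generation have disjoint supports. Hence $\Delta f\ge2-C\sum_{p\ge p_0}4^ph_p\ge1$ if $p_0$ is large. \qed

\subsection{Proof of Theorem~\ref{main}(ii)}

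We use the following elementary fact. Suppose that $g=\sum g_p$, \ $M_p\nearrow\infty$, and $\sum_{l\le p}\|g_l\|_{L_\infty}\le M_p/2$. Then
\begin{equation}\label{orl}
\int|g|\,\Lambda_0(|g|)\,dx\le2\sum_p\Lambda_0(M_p)\|g_p\|_{L_1}.
\end{equation}
Indeed, if $p$ is the least index with $|g(x)|\le M_p$, then $|g(x)|\le2\sum_{l\ge p}|g_l(x)|$.

Take $k=\al$ and $N_p=4^p$. Then $\log(1/h_p)\le C4^p$. By \eqref{norms} we can take $M_p=2^{C4^p}$, independently of the numbers $\eta_p$, and $\|g_p\|_{L_1}\le C2^{-p}\eta_p$. Since $\Lambda(M_p)\le C2^p\sqrt{\log p}$, the right-hand side of \eqref{orl} is at most
$$C\sum_p\e_p\,\eta_p\sqrt{\log p},\qquad\mbox{where }\ \e_p=\frac{\Lambda_0(M_p)}{\Lambda(M_p)}\to0 .$$
Choose disjoint finite sets of indices $P_1,P_2,\dots$ and numbers $\eta_p\in[0,1/p]$ such that $\e_p\le2^{-l}$ on $P_l$ and $\sum_{p\in P_l}\eta_p\sqrt{\log p}=1$. Put $\eta_p=0$ for the other indices. Then \eqref{eta} holds and the last series converges.

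It remains to pass from $\R^k$ to $\R^n$. Write $x=(x',x'')\in\R^k\times\R^{n-k}$, and note that $n-k=(m-1)+\mu$. Take $\chi\in C_0^\infty(\R^{n-k})$ equal to $1$ on $(-1,1)^{n-k}$ (for $n=k$ omit $x''$ and $\chi$). The function $\tilde g_p=(1-\Delta)^{k/2}\bigl[\Phi_p(x')\chi(x'')\bigr]$ has the Fourier transform
$$\widehat{g_p}(\xi')\,\widehat\chi(\xi'')\Bigl(1+\frac{4\pi^2|\xi''|^2}{1+4\pi^2|\xi'|^2}\Bigr)^{k/2}.$$
The last factor differs from $1$ by a symbol of order $-2$ in $\xi'$, and the bounds for this symbol and for its derivatives in $\xi''$ are polynomial in $\xi''$. Hence $\tilde g_p(\cdot,x'')$ is the convolution of $g_p$ with a measure of total variation at most $C(1+|x''|)^{-n}$. So $\tilde g_p$ obeys the same $L_1$ and $L_\infty$ bounds as $g_p$, up to a constant factor, which we may include in $M_p$. By \eqref{orl}, $\Phi(x')\chi(x'')=K_k*\tilde g$ with $\int|\tilde g|\,\Lambda_0(|\tilde g|)<\infty$. By \eqref{orl} again, this property persists after adding a $C_0^\infty$ mapping.

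Let $\Omega\subset\R^k$ be a ball containing all the points $x_t$. We obtain a compactly supported $C^1$ mapping $v$ of the required class such that
$$v(x)=\bigl(f(x'),x''_1,\dots,x''_{m-1},0,\dots,0\bigr)\qquad\mbox{on }\Omega\times(-1,1)^{n-k}.$$
For every $y\in A\times(-1,1)^{m-1}\times\{0\}$ the set $Z_{v,m}\cap v^{-1}(y)$ contains a $\mu$-dimensional cube (a point, if $\mu=0$). So \eqref{MS} fails. \qed

\subsection{Proof of Theorem~\ref{Nprop}}

If $\int|g|\log(2+|g|)<\infty$, then $K_n*g\in W^n_{1,\rm loc}(\R^n)$, because singular integrals map $L\log L$ to $L_{1,\rm loc}$. Such functions have the $(1,1)$-$N$-property by~\cite{BKK2}.

For the second assertion we use the classical scheme of Cesari~\cite{Ces}, with $k=n$. The function
$$\Psi_N(x)=\frac{\Gamma(2^Nx)-\Gamma(x)}{N\log2}$$
is smooth, is bounded uniformly in $N$, is supported in $B(0,8)$, and equals $1$ on $B(0,2^{-N})$. By \eqref{Gam}, both $\Psi_N$ and $(-\Delta)^{n/2}\Psi_N$ have $L_1$ norm at most $C/N$ and $L_\infty$ norm at most $C2^{nN}$.

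Start with one closed ball of generation $0$. Inside each ball of generation $p-1$ choose two disjoint balls of one third of its radius. Place in one of them a copy of $2^{-p}\Psi_{N_p}$, rescaled so that $B(0,8)$ becomes this ball. Shrink both balls by the factor $2^{-N_p-3}$ to get the closed balls of generation $p$. The sum $v$ of all the copies is continuous, and on the limit Cantor set it takes every value $\sum\epsilon_p2^{-p}$, $\epsilon_p\in\{0,1\}$.

If $N_p$ grows fast enough, this set has dimension zero. Moreover, $v=K_n*\sum g_p$ with $\|g_p\|_{L_1}\le C/N_p$, and \eqref{orl} applies with $M_p=2^{CN_p}$. Finally, $\sum\Lambda_0(2^{CN_p})/N_p<\infty$ for rapidly growing $N_p$, since $\Lambda_0(t)=o(\log t)$. \qed

\section{Appendix}\label{appendix}

Here we prove Lemmas~\ref{gauss}--\ref{content}. The first proof uses antisymmetry in the manner of the method of exchangeable pairs~\cite{Chat}.

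\begin{proof}[Proof of Lemma~\ref{gauss}]
By \eqref{ker} and the growth condition,
\begin{equation}\label{A1}
\int\bigl(1+2^i|x-y|\bigr)\,|k_i(x-y)|\,d\nu(y)\le C,\qquad|\nabla k_i*\nu|\le C2^i .
\end{equation}
In particular, $|T\nu|\le CN$, which settles the case $|s|\ge1$. Let $|s|\le1$ and $i\in J$. Put $F=\sum_{l\in J,\,l<i}k_l*\nu$. This function is $C2^i$-Lipschitz. Since $k_i$ is odd,
\begin{equation*}
\begin{split}
\Bigl|\int e^{sF}(k_i*\nu)\,d\nu\Bigr|&=\frac12\Bigl|\iint k_i(x-y)\bigl(e^{sF(x)}-e^{sF(y)}\bigr)\,d\nu(x)d\nu(y)\Bigr|\\
&\le C|s|\iint2^i|x-y|\,|k_i(x-y)|\bigl(e^{sF(x)}+e^{sF(y)}\bigr)\,d\nu(x)d\nu(y)\\
&\le C|s|\int e^{sF}d\nu .
\end{split}
\end{equation*}
As $e^{s\,k_i*\nu}\le1+s\,k_i*\nu+Cs^2$, we get $\int e^{s(F+k_i*\nu)}d\nu\le(1+Cs^2)\int e^{sF}d\nu$. Induction over $i\in J$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{weak}]
Treating the positive and negative parts separately, we may assume that $\omega$ is positive and nonzero. Put $t=C_2\|\omega\|/(\e\|\nu\|)$ with a large constant $C_2$. Consider the maximal half-open dyadic cubes $Q$ with $\omega(Q)>t\,\ell(Q)^\tau$, where $\ell(Q)$ is the side length. Let $X$ be the union of the concentric balls of radii $2\sqrt n\,\ell(Q)$. Then
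$$\nu(X)\le C\sum\ell(Q)^\tau\le C\|\omega\|/t\le\e\|\nu\| .$$
Let $\omega'$ be obtained from $\omega$ by spreading the mass of each $Q$ uniformly over $Q$. Since $\tau<n$, we have $\omega'(Q')\le2^\tau t\,\ell(Q')^\tau$ for every dyadic cube $Q'$. The gradient of the kernel of $T$ is bounded by $C|x|^{-\tau-1}$. So the growth of $\nu$ gives, as usual,
$$\int_{\R^n\setminus X}|T(\omega-\omega')|\,d\nu\le C\sum_Q\omega(Q)\le C\|\omega\| .$$

Let $h$ be the sign of $T\omega'$. Then $\int|T\omega'|\,d\nu=-\int T(h\nu)\,d\omega'$. Write $h\nu=\rho_1-\rho_2$, where
$$\rho_2=\nu+\omega'/t,\qquad\rho_1=\rho_2+h\nu .$$
Both measures have growth $\tau$ with a controlled constant and mass at most $3\|\nu\|$, and $\omega'\le t\rho_i$. By Jensen's inequality and Lemma~\ref{gauss}, for $s>0$
$$\frac1{\|\omega\|}\int|T\rho_i|\,d\omega'\le\frac1s\log\Bigl(\frac t{\|\omega\|}\int e^{s|T\rho_i|}d\rho_i\Bigr)\le\frac1s\log\frac C\e+CsN .$$
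It remains to take $s=\sqrt{\log(1/\e)/N}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dual}]
This is the duality argument of~\cite{DO}. The functions $T(\chi\nu)$ with $0\le\chi\le1$ and $\int\chi\,d\nu\ge\frac12\|\nu\|$ form a convex subset of $C_0(\R^n,\R^n)$. Suppose that it misses the open ball of radius $A$ about zero. By the Hahn--Banach theorem there is a vector measure $\omega=(\omega_1,\dots,\omega_n)$ of norm one such that
$$A\le\int T(\chi\nu)\cdot d\omega=-\int\chi\sum_iT_i\omega_i\,d\nu\qquad\mbox{for all such }\chi .$$
Apply Lemma~\ref{weak} to each pair $T_i,\omega_i$ with $\e=1/(2n)$. Let $\chi$ be the indicator of the complement of the union of the exceptional sets. We get $A\le C\sqrt N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{content}]
We may assume that $A$ is large. Denote the set in question by $F$, and put $B=B(x_0,2r_j)$. Split $g\cdot1_B=\sum_{p\ge0}g_p$, where $g_0$ is the part on which $|g|\le2$, and $g_p$, $p\ge1$, is the part on which $2^{2^{p-1}}<|g|\le2^{2^p}$. Put $N_p=2^p/(2\beta)$ and
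$$T_pg_p=\sum_{j<i\le\min(l,N_p)}\nabla K^i*g_p .$$
We compare $\sum_pT_pg_p$ with $\nabla v_l-\nabla v_j=\sum_{j<i\le l}\nabla K^i*g$ on $B(x_0,r_j)$. By \eqref{th1} and \eqref{th2}, the part of $g$ outside $B$ contributes at most $Ca_j(x_0)$. For a fixed $i$, the sum of the $g_p$ with $N_p<i$ is bounded by $2^{2\beta i}$, so its convolution with $\nabla K^i$ is at most $C2^{-2\beta i}$. Therefore
$$\sum_p|T_pg_p|\ge\tfrac12A\,a_j^*(x_0)\qquad\mbox{on }F .$$

If $F\ne\emptyset$, take a Frostman measure $\rho$ on $F$ with $\rho(B(x,r))\le r^\tau$ and $\|\rho\|\ge c\,\Ha^\tau_\infty(F)$. Apply Lemma~\ref{weak} to each of the $nd$ entries of $T_pg_p$ with $\e=(2nd)^{-1}(p+2)^{-2}$. The union $X$ of all the exceptional sets satisfies $\rho(X)\le\frac12\|\rho\|$. Hence
$$\tfrac14A\,a_j^*(x_0)\,\|\rho\|\le\sum_p\int_{\R^n\setminus X}|T_pg_p|\,d\rho\le C\sum_p\sqrt{2^p\log(p+2)}\;\|g_p\|_{L_1}.$$
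Where $g_p\ne0$, we have $\sqrt{2^p\log(p+2)}\le C\Lambda(|g|)$. So the last sum is at most $C\sigma(B)\le Cr_j^\tau a_j^*(x_0)$, and the lemma follows.
\end{proof}

\end{document}
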